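\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bn}{{\bar n}}

\begin{document}
\title[Optimal strong invariance principles]{Optimal rates in the strong invariance principle\\ for nonconventional sums}
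\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Kifer approximated the components of the sums $\sum_{n\le t}F(X(q_1(n)),\dots,X(q_\ell(n)))$ almost surely by Brownian motions, with error $t^{1/2-\alpha}$ for some small $\alpha>0$. We obtain the rates of Koml\'os, Major and Tusn\'ady. The error is $O(\log t)$ if $F$ is bounded and H\"older continuous and the process mixes and loses memory exponentially fast. This covers Doeblin chains and H\"older observables of hyperbolic systems with Gibbs measures. For every $p>2$ the error is $o(t^{1/p})$ under a $p$-th moment condition and polynomial mixing of sufficiently high order. If $q_j(n)=jn$ for all $j$, the same rates hold for the whole sum. Neither rate can be improved, and in this generality both appear to be new even for $\ell=1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Nonconventional ergodic averages lead to the sums
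\begin{equation}\label{1.1}
\Xi(t)=\sum_{1\le n\le t}\big(F(X(q_1(n)),\dots,X(q_\ell(n)))-\bar F\big),
\end{equation}
where $X(n)$ is a mixing vector process, $\bar F$ is a centering constant, $q_j(n)=jn$ for $j\le k$, and the remaining $q_j$ grow faster. Such sums count, for example, multiple returns of a Markov chain or a dynamical system to given sets. Kifer and Varadhan \cite{KV} proved a functional central limit theorem for them. In \cite{Ki1} Kifer split $\Xi$ into $\ell$ components and, by the Skorokhod embedding, approximated each of them almost surely by a Brownian motion with error $t^{1/2-\alpha}$ for some $\alpha>0$. In \cite{Ki2} he obtained an error of the same form for the whole sum when $k=\ell$. We know of no later improvement of these almost sure rates; for rates in the central limit theorem see \cite{HL}.

For i.i.d.\ summands the best possible errors are $O(\log t)$ under an exponential moment and $o(t^{1/p})$ under a $p$-th moment \cite{KMT}. For dependent sequences less is known, even when $\ell=1$. Berkes, Liu and Wu \cite{BLW} reached $o(t^{1/p})$ for functions of i.i.d.\ sequences, and Merlev\`ede and Rio \cite{MR2} reached $O(\log t)$ for bounded functions of geometrically ergodic Markov chains. For H\"older observables of exponentially mixing dynamical systems the best error known to us is $O(\log^2t)$, see \cite{CDKM} and also \cite{CDM}. Under general mixing or spectral conditions the results known to us do not go below the exponent $1/4$, see \cite{MR1,DMR,Go,Ha}.

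We will show that both optimal rates hold for nonconventional sums. The logarithmic rate applies to the main examples of \cite{Ki1}. The rate $o(t^{1/p})$ needs only mixing and moment conditions, with no Markov or Bernoulli structure.

The main tool is a multidimensional coupling theorem for dependent blocks, Theorem \ref{thm4.1}. Like Gou\"ezel's condition in \cite{Go}, its hypothesis concerns characteristic functions near the origin. However, we leave no gaps between the blocks, since discarding gaps is what leads to the exponent $1/4$. Instead we add a Gaussian noise whose partial sums telescope. This noise forces the frequencies of neighbouring blocks to be close, which allows us to replace the blocks one at a time by independent smooth ones. To these we apply the dyadic scheme of \cite{KMT}. Multidimensional versions of that scheme, based on smoothing, are due to Einmahl \cite{Ei} and Zaitsev \cite{Za}. At each node we use a synchronous coupling of two diffusions; a related idea appears in \cite{Ch}. The decomposition of $F$, the conditioning on the past and the martingale approximation come from \cite{KV}. The recursion in Lemma \ref{lem5.2} is a variant of Heinrich's factorization method \cite{He}.

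\section{Preliminaries and main results}\label{sec2}

We work in the setup of \cite{Ki1}. Let $X(n)$, $n\ge0$, be integrable random vectors in $\bbR^\wp$ on $(\Omega,\cF,P)$, and let $\cF_{s,t}\subset\cF$, $-\infty\le s\le t\le\infty$, be $\sigma$-algebras which increase with the interval $[s,t]$. We assume that all $X(n)$ have the same law $\mu$, and that the law $\mu_{n-n'}$ of $(X(n),X(n'))$ depends only on $n-n'$. Put $\gamma_\te^\te=\int|x|^\te d\mu$ and
\[
\varpi_{q,p}(n)=\sup_{t\ge0}\sup\big\{\|E(g|\cF_{-\infty,t})-Eg\|_p:\ g\in L^q(\cF_{t+n,\infty}),\ \|g\|_q\le1\big\}.
\]
The usual mixing coefficients are $\alpha=\frac14\varpi_{\infty,1}$, $\rho=\varpi_{2,2}$ and $\phi=\frac12\varpi_{\infty,\infty}$, and $\alpha\le\rho$ (see \cite{Bra}). The approximation rates are
\[
\beta_q(r)=\sup_{n\ge0}\|X(n)-X_r(n)\|_q,\qquad X_r(n)=E(X(n)|\cF_{n-r,n+r}).
\]
For the logarithmic rate we need one more coefficient, which measures the distance from the Markov property:
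\[
\chi(r)=\sup_{t\ge0}\sup\big\{\|E(g|\cF_{-\infty,t})-E(g|\cF_{t-r,t})\|_\infty:\ g\in L^\infty(\cF_{t-r,\infty}),\ |g|\le1\big\}.
\]

The function $F$ on $\bbR^{\wp\ell}$ satisfies, for some $K>0$, $\iota\ge0$ and $\kappa\in(0,1]$,
\begin{equation}\label{2.1}
|F(x)|\le K(1+|x|^\iota),\qquad |F(x)-F(y)|\le K(1+|x|^\iota+|y|^\iota)|x-y|^\kappa ,
\end{equation}
and $\bar F=\int F\,d\mu^{\otimes\ell}$. The functions $q_1<\dots<q_\ell$ are integer valued and strictly increasing, and $q_j(n)=jn$ for $j\le k$, where $1\le k\le\ell$. For $i>k$, some $\delta>0$, every $\ve>0$ and all large $n$,
\begin{equation}\label{2.2}
q_i(n+1)-q_i(n)\ge n^\delta,\qquad q_i([\ve n])>q_{i-1}(n).
\end{equation}
Following \cite{KV}, write $F-\bar F=F_1+\dots+F_\ell$ with
\[
F_i(x_1,\dots,x_i)=\int F\,d\mu(x_{i+1})\cdots d\mu(x_\ell)-\int F\,d\mu(x_i)\cdots d\mu(x_\ell).
\]
Each $F_i$ satisfies (\ref{2.1}) with another $K$, and $\int F_i\,d\mu(x_i)\equiv0$. Thus
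\[
\Xi=\sum_{i=1}^\ell\Xi_i,\qquad \Xi_i(t)=\sum_{1\le n\le t}F_i(X(q_1(n)),\dots,X(q_i(n))).
\]

\begin{assumption}\label{ass1}
Condition (\ref{2.1}) holds with $\iota=0$, and $\phi(n)+\beta_\infty(n)+\chi(n)\le Ce^{-cn}$ for some $C,c>0$.
\end{assumption}

\begin{assumption}\label{ass2}
We have $p>2$ and $\iota p\ge1$ (one may always increase $\iota$), and one of the following holds.

(a) $\gamma_{\iota p'}<\infty$ for some $p'>p$, and $\alpha(n)+\beta_1(n)=O(n^{-A_0})$.

(b) $\gamma_{\iota p}<\infty$, each $X(n)$ is $\cF_{n,n}$-measurable, and $\rho(n)=O(n^{-A_0})$.
\end{assumption}

\begin{theorem}\label{thm2.3}
Suppose that Assumption \ref{ass1} holds, or that Assumption \ref{ass2} holds with $A_0$ larger than a constant depending only on $p,p',\ell,\wp,\iota,\kappa,\delta$. Then an extension of $(\Omega,\cF,P)$ carries a possibly degenerate $k$-dimensional Brownian motion $(W_1,\dots,W_k)$, and Brownian motions $W_i$, $i>k$, with variances $\int F_i^2d\mu^{\otimes i}$, such that the differences
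\[
\Xi_i(t)-W_i(it)\quad(i\le k),\qquad \Xi_i(t)-W_i(t)\quad(i>k)
\]
are almost surely $O(\log t)$ under Assumption \ref{ass1} and $o(t^{1/p})$ under Assumption \ref{ass2}.
\end{theorem}

\begin{corollary}\label{cor2.4}
If $q_j(n)=jn$ for all $j$, then the whole sum $\Xi(t)$ differs from the Gaussian process $\sum_{i=1}^\ell W_i(it)$ almost surely by $O(\log t)$, respectively by $o(t^{1/p})$.
\end{corollary}

Both rates are optimal already for $\ell=1$, $F(x)=x$ and i.i.d.\ $X(n)$. By B\'artfai's theorem \cite{Ba}, an error $o(\log t)$ forces $X(n)$ to be normal. If $E|X(n)|^p=\infty$, then $\limsup n^{-1/p}|X(n)|=\infty$ a.s., and so an error $O(t^{1/p})$ is impossible.

Assumption \ref{ass1} holds if $X(n)$ is a function of the $n$-th state of a stationary aperiodic ergodic Doeblin chain, since then $\beta_\infty=\chi=0$. It also holds for $X(n)=f\circ S^n$, where $S$ is a topologically mixing subshift of finite type with the Gibbs measure of a H\"older potential and $f$ is H\"older continuous. Indeed, the coordinate process is exponentially $\phi$-mixing, and the conditional probabilities of any future word, given two pasts which share their last $r$ symbols, have ratio $1+O(e^{-cr})$ (see \cite{Bo}). Markov partitions extend this to mixing Axiom A basic sets and expanding maps. For bounded $X(n)$ the condition $\iota=0$ is no restriction.

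We say nothing about the joint law of $(W_1,\dots,W_k)$ and the $W_i$ with $i>k$. One might hope to make them independent, but under (\ref{2.2}) this is impossible at the above rates.

\begin{proposition}\label{prop2.5}
Let $X(n)$ be independent symmetric signs, $F(x_1,x_2)=x_1+x_2$, $q_1(n)=n$ and $q_2(n)=\sum_{j\le n}\lceil2j^{1/4}\rceil$. Then no Brownian motion $W$, of any variance, satisfies $\Xi(t)-W(t)=O(t^{1/11})$ a.s.
\end{proposition}

We do not optimize $A_0$, so for slowly mixing processes Theorem \ref{thm2.3} does not replace the results of \cite{Ki1,Ki2}. We also do not know whether the condition on $\chi$ can be dropped from Assumption \ref{ass1}.

The proof goes as follows. We cut time into stages so short that, given the past, only the last argument of each $F_i$ is random within a stage. In Section \ref{sec5} we show that the conditional law of the block sums in a stage satisfies the hypotheses of the coupling theorem of Section \ref{sec4}. This yields a Brownian path for each stage which is independent of the past. In Section \ref{sec6} we join these paths, absorbing the error of each stage into a drift in the next one.

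\section{Mixing estimates and martingale approximation}\label{sec3}

We refer to Assumptions \ref{ass1} and \ref{ass2} as Cases I and II. Put $\epsilon(r)=e^{-cr}$ and $u=\infty$ in Case I. In Case II put $\epsilon(r)=(1+r)^{-Q}$ and $u=\max(2,p-1)$; here $Q$ can be made as large as we need by increasing $A_0$. Constants $c,C>0$ may change from line to line. For a finite set $\Ga$ of times write $X_\Ga=(X(s))_{s\in\Ga}$.

We treat the first $k$ components together and each of the others separately, in a common notation. For the first $k$ components put $s_n=n$, and let $Y_n\in\bbR^k$ have $i$-th coordinate $F_i(X(n/i),X(2n/i),\dots,X(n))$ if $i$ divides $n$, and $0$ otherwise. For a single $i>k$ put $s_n=q_i(n)$ and $Y_n=F_i(X(q_1(n)),\dots,X(q_i(n)))$. Let $\Psi(t)=\sum_{n\le t}Y_n$. In the first situation $\Xi_i(t)$ is the $i$-th coordinate of $\Psi(it)$, and in the second $\Xi_i=\Psi$. So it suffices to approximate $\Psi$ by a Brownian motion.

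In both situations $Y_n=\Phi_n(X_{\Ga_n},X(s_n))$, where the $\Phi_n$ satisfy (\ref{2.1}) uniformly and $\int\Phi_n(x,y)d\mu(y)\equiv0$. Each $\Ga_n$ has at most $\ell^2$ elements, each time belongs to at most $\ell^2$ of the sets $\Ga_n$, and for large $n$
\begin{equation}\label{3.1}
\max\Ga_n\le s_{[(1-1/(2\ell))n]}.
\end{equation}
Put $s_n=n$ for $n\le0$, $\cG_n=\cF_{-\infty,s_n}$ and $\cG_{n',n}=\cF_{s_{n'},s_n}$. Note that $s_n-s_{n'}\ge n-n'$ for $n\ge n'$.

The next lemma is a version of Corollary 3.6 in \cite{KV}.

\begin{lemma}\label{lem3.1}
Let $\Ga\subset[0,t-r]$ and $\Ga'\subset[t+r,\infty)$ have bounded cardinality, let $h$ satisfy (\ref{2.1}), and put $\bar h(x)=Eh(x,X_{\Ga'})$. Then
\[
\|E(h(X_\Ga,X_{\Ga'})|\cF_{-\infty,t})-\bar h(X_\Ga)\|_u\le C\epsilon(r).
\]
If $h$ satisfies (\ref{2.1}) with $2\iota$ in place of $\iota$, the same bound holds in $L^1$.
\end{lemma}

\begin{proof}
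In Case I replace each $X(s)$ by $X_{[r/2]}(s)$, at a cost of $C\beta_\infty([r/2])^\kappa$. The conditional law of the variables indexed by $\Ga'$ is then a.s.\ within $C\phi([r/2])$ of their unconditional law in total variation.

In Case II let $\hat X(s)$ be $X_{[r/2]}(s)$, projected onto the ball of radius $r^{Q_1}$ and rounded towards $0$ to the grid of mesh $r^{-Q_1}$. Then $\|\hat X(s)\|_{\iota p}\le\gamma_{\iota p}$, and $P\{|\hat X(s)-X(s)|>Cr^{-Q_1}\}\le Cr^{-Q_1}$ if $A_0\ge2Q_1$. Since $u<p$ and $2<p$, H\"older's inequality shows that for large $Q_1$ replacing $X$ by $\hat X$, in both $h$ and $\bar h$, costs $O(r^{-Q})$. After the replacement, $|h|$ and the number of values of $\hat X_\Ga$ are at most $r^{CQ_1}$. Applying the definition of $\alpha$ to each of these values, we bound the remaining difference by $r^{CQ_1}\alpha([r/2])^{1/u}$.
\end{proof}

\begin{lemma}\label{lem3.2}
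We have $|EY_nY_{n'}^*|\le C\epsilon(|n-n'|)$, and there is a nonnegative definite matrix $D$ such that, uniformly over intervals $J$ of positive integers,
\begin{equation}\label{3.2}
\sum_{n,n'\in J}EY_nY_{n'}^*=|J|D+O(1).
\end{equation}
If $\Psi=\Xi_i$ with $i>k$, then $D=\int F_i^2d\mu^{\otimes i}$. The martingale $\cM_t=\sum_{n\ge1}E(Y_n|\cG_t)$ satisfies
\begin{equation}\label{3.3}
\sup_t\|\cM_t-\Psi(t)\|_u<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $n'<n$. By (\ref{3.1}), $s_n$ exceeds all other times involved in $Y_nY_{n'}^*$ by at least $c(n-n')$. As $\int\Phi_nd\mu=0$, Lemma \ref{lem3.1} gives the first claim. In the same way $\|E(Y_n|\cG_t)\|_u\le C\epsilon(n-t)$ for $n>t$, while $\|Y_n-E(Y_n|\cG_t)\|_u\le C\epsilon(t-n)$ for $n\le t$. This proves (\ref{3.3}).

Now let $0\le r\le cn$ with $c$ small. We claim that $EY_nY_{n-r}^*=b(n,r)+O(n^{-4})$ with $b(n,r)$ periodic in $n$. For the first $k$ components, an entry of this matrix involves the times $jn/i$ and $j'(n-r)/i'$. Two of them are at distance $rj/i$ if $j/i=j'/i'$, and all other distances are at least $n/(2k^2)$. Applying Lemma \ref{lem3.1} at each large gap, we obtain an integral of $F_i\otimes F_{i'}$ with respect to a product of measures $\mu$ and $\mu_{rj/i}$. It depends on $n$ only through the conditions $i\mid n$ and $i'\mid n-r$. For $i>k$, (\ref{2.2}) and Lemma \ref{lem3.1} give the claim with $b(n,0)=\int F_i^2d\mu^{\otimes i}$ and $b(n,r)=0$ for $r\ge1$.

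Letting $n\to\infty$ we see that $|b(n,r)|\le C\epsilon(r)$. Hence $EY_nY_n^*+\sum_{n'<n}E(Y_nY_{n'}^*+Y_{n'}Y_n^*)$ is a periodic sequence up to $O(n^{-2})$, and (\ref{3.2}) holds with $D$ equal to its average.
\end{proof}

\section{A coupling theorem for dependent blocks}\label{sec4}

Below $z\cdot z'$ is the bilinear product on $\bbC^d$, and $\hat f(\te)=\int e^{\ii\te\cdot x}f(x)dx$. Given $\bn\ge1$, let $I_0=\{1,\dots,2^{\lceil\log_2\bn\rceil}\}$. The letter $I$ denotes dyadic subintervals of $I_0$, including single points.

\begin{theorem}\label{thm4.1}
For all $d,A\ge1$ there are $c_*,C_*>0$ with the following property. Let $R\ge C_*$ and $\bn\le e^{c_*R}$, and let $B_1,\dots,B_{\bn+1}$ be random vectors in $\bbR^d$ with $|B_j|\le e^{c_*R}$. Suppose that there are functions $\La_j(z,z')$, $1\le j\le\bn$, analytic in the unit ball of $\bbC^{2d}$ and real at real points, which satisfy the following conditions.

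\textup{(i)} $\La_j(0)=0$, $\nabla\La_j(0)=0$, $|\La_j|\le AR$, and the Hessian of $\La_j$ at $0$ is within $R/10$ of $\mathrm{diag}(R\,\Id,0)$ in operator norm.

\textup{(ii)} With $\cH_j=\sigma(B_i,\ i\ge j+2)$, the integral of
\[
\big\|E\big(e^{\ii\te\cdot B_j+\ii\te'\cdot B_{j+1}}-e^{\La_j(\ii\te,\ii\te')}e^{\ii\te'\cdot B_{j+1}}\,\big|\,\cH_j\big)\big\|_1
\]
over the unit ball of $\bbR^{2d}$ is at most $e^{-R/A}$.

\textup{(iii)} Let $V_j$ be the Hessian of $z\mapsto\La_j(z,z)$ at $0$, and put
\[
a_I=(R|I|)^{-1/2}\Big|\sum_{j\in I,\,j\le\bn}(V_j-R\,\Id)\Big|.
\]
Then $\sum_{I\ni j}a_I^2\le c_*R$ for every $j\in I_0$.

Then $(B_j)$ can be coupled with independent $N(0,R\,\Id)$ vectors $G_j$ so that
\[
P\Big\{\max_{j\le\bn}\Big|\sum_{i\le j}(B_i-G_i)\Big|>C_*R\Big\}\le e^{-c_*R}.
\]
\end{theorem}

In this section $c,C$ depend only on $d$ and $A$. The constant $c_*$ is chosen after them and is much smaller than every $c$, so that factors $e^{Cc_*R}$ are absorbed by $e^{-cR}$. We begin with two lemmas.

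\begin{lemma}\label{lem4.2}
There are $\ve_0\in(0,1/4)$ and $\eta>0$ such that the following holds for large $L$. Let $d'\le2d$, and let $\La$ be analytic in $\{|z|<1/2\}\subset\bbC^{d'}$ and real at real points. Assume that $\La(0)=0$, $\nabla\La(0)=0$, $|\La|\le(A+1)L$, and that $V=\La''(0)$ has eigenvalues in $[L/4,4L]$. Let $\Theta$ be even with $\bbI_{\{|\te|\le\ve_0/4\}}\le\Theta\le\bbI_{\{|\te|\le\ve_0\}}$, and define the real function $f$ by $\hat f(\te)=\Theta(\te)e^{\La(\ii\te)}$. Then $|\hat f(\te)|\le e^{-cL|\te|^2}$, $|f(x)|\le e^{-cL}$ for $|x|>\eta L$, and for $|x|\le\eta L$
\[
0<f(x)\le CL^{-d'/2}e^{-c|x|^2/L},\qquad |\nabla\log f(x)+V^{-1}x|\le C(L^{-1}+|x|^2L^{-2}).
\]
\end{lemma}

\begin{proof}
By Cauchy's estimates the third derivatives of $\La$ are $O(L)$ near $0$. So for small $\ve_0$ and real $|h|,|\te|\le\ve_0$ we have $\La''(h)\ge(L/8)\Id$ and $\mathrm{Re}\,\La(h+\ii\te)\le\La(h)-cL|\te|^2$. Replacing $\Theta$ by the indicator of the cube inscribed in the ball of radius $\ve_0/4$ changes $f$ and $\nabla f$ by $O(e^{-c_1L})$. In the inversion integral of $e^{\La(z)-z\cdot x}$ over this cube, move $z=\ii\te$ to $h+\ii\te$, one coordinate at a time. If $h'$ denotes the real part of $z$ on the connecting sides, the integrand there is at most $\exp(CL|h|^2-h'\cdot x-c_1L)$.

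For $|x|\le\eta L$ choose $h$ with $\nabla\La(h)=x$. Then $|h-V^{-1}x|\le C|x|^2L^{-2}$ and $-C|x|^2/L\le\La(h)-h\cdot x\le-c|x|^2/L$. The shifted integrand equals
\[
e^{\La(h)-h\cdot x}\big(e^{-\te\cdot\La''(h)\te/2}+O(L|\te|^3e^{-cL|\te|^2})\big).
\]
Its integral is of exact order $e^{\La(h)-h\cdot x}L^{-d'/2}$, which for small $\eta$ exceeds all the preceding errors by an exponential factor. For $\nabla f$ the integrand has the extra factor $-(h+\ii\te)$. The Gaussian term is even, so $\nabla f/f=-h+O(1/L)$.

For $|x|>\eta L$ take $h=\eta_1x/|x|$ with $\eta_1$ small compared to $\eta$. Then $h'\cdot x\ge0$, and all terms are $O(e^{-cL})$.
\end{proof}

\begin{lemma}\label{lem4.3}
Let $\pi$ be a probability measure on points $x=(v,w)$, $w\in\bbR^d$, with density proportional to $e^{-|x|^2/2+\psi(x)}$. Assume that $\psi$ is smooth with bounded first and second derivatives, and
\[
|\nabla\psi(x)|\le\min\big(\tfrac1{10}(1+|x|),\ \vartheta(1+a^2+|x|^2)\big).
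\]
For every $v$ there is a coupling of $w\sim\pi(\cdot|v)$ with a standard stationary Ornstein--Uhlenbeck process $\zeta(t)$, $t\le0$, such that
\[
|w-\zeta(0)|\le C\vartheta(1+a^2+|v|^2+\Upsilon),\qquad \Upsilon=\int_{-\infty}^0e^{t/2}|\zeta(t)|^2dt .
\]
\end{lemma}

\begin{proof}
Let $w(t)$ be a stationary solution of $dw=(-w+\nabla_w\psi(v,w))dt+\sqrt2\,d\mathsf B$. Its marginal law is $\pi(\cdot|v)$. Put $\zeta(t)=\sqrt2\int_{-\infty}^te^{s-t}d\mathsf B(s)$ and $w=w(0)$. Then $\Delta=w(\cdot)-\zeta$ is bounded and
\[
\Delta(t)=\int_{-\infty}^te^{s-t}\nabla_w\psi(v,w(s))ds .
\]
The operator $g\mapsto\int_{-\infty}^te^{s-t}g(s)ds$ has norm at most $4/3$ in $L^2((-\infty,0],e^{t/2}dt)$. So the first bound on $\nabla\psi$ gives $\int_{-\infty}^0e^{t/2}|\Delta|^2dt\le C(1+|v|^2+\Upsilon)$. Now insert the second bound into the formula for $\Delta(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
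\emph{Step 1: independent smooth vectors.} Put $\La_j(z,z')=\frac R2z\cdot z$ for $j=0$ and for $j>\bn$. Fix a smooth cutoff $\Theta$ on $\bbR^{2d}$ as in Lemma \ref{lem4.2}, equal to $1$ on the ball of radius $\ve_0/2$, and define $f_j$ by
\[
\hat f_j(\te,\te')=\Theta(\te,\te')\exp\big(\La_j(\ii\te,\ii\te')-\tfrac R2|\te-\te'|^2\big).
\]
By (i), the Hessian of $\La_j+\frac R2(z-z')\cdot(z-z')$ has eigenvalues in $[R/4,4R]$, so Lemma \ref{lem4.2} applies with $L=R$. Integration by parts gives $|f_j(x)|\le R^C|x|^{-4d-4}$. Taking the geometric mean with the bound $e^{-cR}$, we get $\int_{|x|>\eta R}(1+|x|)|f_j|dx\le e^{-cR}$. Also $\int f_j=1$ and $\int xf_j=0$.

Let $(P_j,Q_j)$ be independent vectors with densities proportional to $f_j\bbI_{\{|x|\le\eta R\}}$. Their laws are within $e^{-cR}$ of the signed measures $f_jdx$ in total variation. Put $U_j=P_j+Q_j$ and $U_I=\sum_{j\in I}U_j$. The $U_j$ have means $O(e^{-cR})$, and by Lemma \ref{lem4.2} they are sub-Gaussian with variance parameter $CR$. Hence
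\begin{equation}\label{4.1}
E\exp\big(c|U_I|^2/(R|I|)\big)\le C .
\end{equation}

\emph{Step 2: decoupling.} Let $e_j$ be independent $N(0,R\,\Id)$ vectors, and take the three families $(B_j)$, $(P_j,Q_j)$, $(e_j)$ independent. For $0\le j\le\bn$ define a sequence $\mathbf X^j$ of $\bn+1$ vectors by
\[
\mathbf X^j_i=\begin{cases}Q_{i-1}+P_i,&i\le j,\\ Q_j+B_{j+1}+e_{j+1},&i=j+1,\\ B_i+e_i-e_{i-1},&i\ge j+2.\end{cases}
\]
We claim that the laws of $\mathbf X^{j-1}$ and $\mathbf X^j$ are within $e^{-cR}$ in total variation. These two sequences are obtained by applying the same map to
\[
(P_{j-1},\,Q_{j-1}+B_j+e_j,\,B_{j+1}-e_j)\quad\text{and}\quad(P_{j-1},\,Q_{j-1}+P_j,\,Q_j+B_{j+1})
\]
respectively, together with $(B_i)_{i\ge j+2}$ and the independent variables $(P_i,Q_i)_{i\le j-2}$, $(e_i)_{i\ge j+1}$. So it suffices to compare the conditional laws of the two triples given $\cH_j$.

At a cost of $Ce^{-cR}$, replace the laws of $(P_{j-1},Q_{j-1})$ and $(P_j,Q_j)$ by $f_{j-1}dx$ and $f_jdx$. The difference of the two conditional Fourier transforms at $(\te_0,\te,\te')$ is then
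\[
\hat f_{j-1}(\te_0,\te)\,e^{-R|\te-\te'|^2/2}E\big(e^{\ii\te\cdot B_j+\ii\te'\cdot B_{j+1}}-\Theta(\te,\te')e^{\La_j(\ii\te,\ii\te')}e^{\ii\te'\cdot B_{j+1}}\big|\cH_j\big).
\]
Where $|(\te,\te')|\le\ve_0/2$ we use (ii). Elsewhere $|\te|\ge\ve_0/6$ or $|\te-\te'|\ge\ve_0/6$, and we use the bound $|\hat f_{j-1}(\te_0,\te)|\,(e^{-R|\te-\te'|^2/2}+|\hat f_j(\te,\te')|)$. Thus the expected integral of the modulus of the difference is at most $e^{-cR}$. This bounds the expected supremum of the difference of the conditional densities. Both triples lie in the ball of radius $e^{2c_*R}$ with probability at least $1-e^{-cR}$, and integrating over this ball proves the claim.

Hence $\mathbf X^0$ and $\mathbf X^{\bn}$ can be coupled so that they coincide with probability at least $1-e^{-cR}$. For $j\le\bn$ their $j$-th partial sums are $Q_0+\sum_{i\le j}B_i+e_j$ and $Q_0+\sum_{i\le j}U_i-Q_j$. So there is a coupling of $(B_j)$ and $(U_j)$ with
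\begin{equation}\label{4.2}
P\Big\{\max_{j\le\bn}\Big|\sum_{i\le j}(B_i-U_i)\Big|>CR\Big\}\le e^{-cR}.
\end{equation}

\emph{Step 3: one dyadic interval.} Let $I$ have halves $I',I''$. Put $L=R|I|$, $a=a_{I'}+a_{I''}$ and $(v,w)=L^{-1/2}(U_I,U_{I'}-U_{I''})$. If the law of each $(P_j,Q_j)$ is replaced by $f_jdx$, then $(U_I,U_{I'}-U_{I''})$ acquires a signed density of the type considered in Lemma \ref{lem4.2}, with
\[
\La(z,z')=\sum_{j\in I'}\La_j(z+z',z+z')+\sum_{j\in I''}\La_j(z-z',z-z')
\]
and with a product of the functions $\Theta(\te\pm\te',\te\pm\te')$ as the cutoff. Here $|\La''(0)-L\,\Id|\le Ca\sqrt L$ and $a\le2\sqrt{c_*R}$.

Let $\varrho=\eta'\sqrt R$ with $\eta'$ small. On the ball $|x|\le2\varrho$ the corresponding density of $x=(v,w)$ equals $e^{-|x|^2/2+\psi(x)}$, where
\[
|\nabla\psi(x)|\le CL^{-1/2}(1+a|x|+|x|^2)\le\tfrac1{10}(1+|x|).
\]
Compose $\psi$ with a smooth radial contraction of $\bbR^{2d}$ into this ball which is the identity for $|x|\le\varrho$. We obtain a measure $\pi$ as in Lemma \ref{lem4.3}, with $\vartheta=CL^{-1/2}$. Both $\pi$ and, by (\ref{4.1}), the true law of $(v,w)$ give mass at most $e^{-cR}$ to $\{|x|>\varrho\}$. So these two laws are within $e^{-cR}$ in total variation.

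Given $v$, apply Lemma \ref{lem4.3}, and couple $\pi(\cdot|v)$ maximally with the true conditional law of $w$. We get a process $\zeta_I$, independent of $U_I$, such that with probability at least $1-e^{-cR}$
\begin{equation}\label{4.3}
|U_{I'}-U_{I''}-\sqrt{R|I|}\,\zeta_I(0)|\le C\big(1+a_{I'}^2+a_{I''}^2+|U_I|^2/(R|I|)+\Upsilon_I\big).
\end{equation}
The same argument without the variable $v$ gives a process $\zeta_*$ such that $|U_{I_0}-\sqrt{R|I_0|}\,\zeta_*(0)|\le C(1+a_{I_0}^2+\Upsilon_*)$ with the same probability.

\emph{Step 4: the dyadic scheme.} First generate $(U_{I_0},\zeta_*)$. Then, going down the tree, generate $(U_{I'}-U_{I''},\zeta_I)$ from its conditional law given $U_I$. Since the $U_j$ are independent, this reproduces their joint law. The processes $\zeta_*,\zeta_I$ are independent, because each has a fixed conditional law given all that was generated before it. Therefore the equations $G_{I_0}=\sqrt{R|I_0|}\,\zeta_*(0)$ and $G_{I'}-G_{I''}=\sqrt{R|I|}\,\zeta_I(0)$, with $G_I=\sum_{j\in I}G_j$, define independent $N(0,R\,\Id)$ vectors $G_j$.

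By the Haar expansion, a partial sum $\sum_{i\le j}x_i$ is a combination, with coefficients in $[0,1]$, of $x_{I_0}$ and of the differences $x_{I'}-x_{I''}$ with $I\ni j$. Also $a_{I''}\le\sqrt2a_I+a_{I'}$ and vice versa. So (\ref{4.3}) shows that, with probability at least $1-e^{-cR}$, for all $j$
\[
\Big|\sum_{i\le j}(U_i-G_i)\Big|\le C\Upsilon_*+C\sum_{I\ni j}\big(1+a_I^2+\Upsilon_I+|U_I|^2/(R|I|)\big),
\]
where $\Upsilon_I=0$ for single points. The sum has $O(R)$ terms, and the $a_I^2$ are controlled by (iii). The $\Upsilon$'s are i.i.d.\ with an exponential moment.

Finally, let $I^0\subset I^1\subset\cdots$ be the intervals containing $j$, and put $K^0=I^0$ and $K^r=I^r\setminus I^{r-1}$. Since $U_{I^r}=\sum_{r'\le r}U_{K^{r'}}$, Young's inequality gives
\[
\sum_r2^{-r}|U_{I^r}|^2\le C\sum_r2^{-r}|U_{K^r}|^2.
\]
The terms on the right are independent and obey (\ref{4.1}). By the exponential Chebyshev inequality and a union bound over $j$, $\max_j|\sum_{i\le j}(U_i-G_i)|\le CR$ with probability at least $1-e^{-cR}$. Gluing this coupling to (\ref{4.2}) along $(U_j)$ completes the proof.
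\end{proof}

\section{Blocks and characteristic functions}\label{sec5}

After a linear change of coordinates we may assume that $D=\mathrm{diag}(\Id,0)$, with $\Id$ of size $d\ge0$. A superscript $\circ$ denotes the first $d$ coordinates of a vector. If $d=0$, all statements about these coordinates are void. In Case I put $p=4$. Fix an integer $\la$ with
\begin{equation}\label{5.1}
\la(\tfrac12-\tfrac1p)>2,\qquad \la-1>p,
\end{equation}
and, under Assumption \ref{ass2}(a), also $(\la-1)(p'-p)>p$.

Put $T_\nu=\nu^\la$. The $\nu$-th \emph{stage} is $(T,T']=(T_\nu,T_{\nu+1}]$, and its length is $N=N_\nu\asymp\nu^{\la-1}$. We always take $\nu$ large. By (\ref{3.1}), the set $\Ga=\bigcup_{T<n\le T'}\Ga_n$ lies below $s_T-cT$. We call a sequence of random variables indexed by $\nu$ \emph{admissible} if it is almost surely $O(\log T)$ in Case I and $o(T^{1/p})$ in Case II.

Given a block length $b\le N/3$, put $\bn=[N/b]-2$ and number the blocks backwards in time:
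\[
J_j=\big(T+(\bn+1-j)b,\ T+(\bn+2-j)b\big],\qquad 1\le j\le\bn+1 .
\]

\begin{proposition}\label{prop5.1}
There is $A\ge1$ such that for each large $\nu$ one can choose $\tau\ge1$, $R\ge3c_*^{-1}\log T$, an integer $b=R\tau^2\le N/3$ and $\cG_{T'}$-measurable vectors $B_j$ with the following properties.

\textup{(a)} Outside an event of probability $C/T$, the conditional law of $(B_j)$ given $\cG_T$ satisfies the hypotheses of Theorem \ref{thm4.1}.

\textup{(b)} The quantities $\tau R$, $\max_j|\sum_{i\le j}(\tau B_i-\sum_{n\in J_i}Y_n^\circ)|$ and
\[
\max\{|\Psi(t)-\Psi(t')|:\ t,t'\in[T,T'],\ |t-t'|\le2b\}
\]
are admissible. In Case II, $b\ge N^{2/p}$.
\end{proposition}

In both cases we take $b=Sm$ and cut each block into $S$ \emph{pieces} of length $m$. When verifying (ii) for a given $j$, we list the pieces of $J_{j+1}\cup J_j$ in their natural order as $(n_{a-1},n_a]$, $1\le a\le2S$. We put $z_a=z'$ for $a\le S$ and $z_a=z$ for $a>S$. The functions $\La_j$ come from the next lemma.

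\begin{lemma}\label{lem5.2}
Let $\om_{a,r}=\om_{a,r}(z,z')$, $a,r\ge1$, be random variables, analytic in a ball around $0$ and real at real points. Assume that $|\om_{a,r}|\le40^{-r}$, that $\om_{a,r}=0$ for $a>2S$, and that $\om_{a,r}$ does not depend on $z$ if $a+r\le S+1$. Put $w_{a,r}=E\om_{a,r}$ and $Z_a=1$ for $a>2S$, and define recursively
\begin{equation}\label{5.2}
v_a=Z_{a+1}+\sum_{r\ge1}\om_{a,r}Z_{a+r+1},\qquad Z_a=Ev_a .
\end{equation}
Then $\la_a=Z_a/Z_{a+1}$ satisfies $|\la_a-1|\le\sum_r2^r|w_{a,r}|\le\frac12$. The analytic function $\La(z,z')=\sum_{a\le2S}(\log\la_a(z,z')-\log\la_a(0,z'))$ satisfies
\begin{equation}\label{5.3}
|v_1(z,z')-e^{\La(z,z')}v_1(0,z')|\le C2^{-S}|Z_1(z,z')| .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by backward induction from
\[
\la_a=1+\sum_{r\ge1}w_{a,r}(\la_{a+1}\cdots\la_{a+r})^{-1}.
\]
Next we show that $|\la_a(z,z')-\la_a(0,z')|\le2^{a-S-1}$. This is clear for $a>S$. For $a\le S$, compare the two series term by term. If $a+r>S+1$, the terms differ by at most $2\cdot20^{-r}\le2\cdot10^{-r}2^{a-S-1}$. Otherwise $w_{a,r}$ is the same in both, and by induction the terms differ by at most $40^{-r}2^{r+1}2^{a+r-S}=4\cdot10^{-r}2^{a-S-1}$. Summing over $r$ completes the induction. The same comparison applied to
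\[
v_1/Z_1=\la_1^{-1}\Big(1+\sum_r\om_{1,r}(\la_2\cdots\la_{r+1})^{-1}\Big)
\]
shows that its values at $(z,z')$ and $(0,z')$ differ by at most $C2^{-S}$. Since $e^\La=Z_1(z,z')/Z_1(0,z')$, this is (\ref{5.3}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop5.1} in Case I]
\emph{Freezing the past.} For $s\in\Ga$ let $\tilde X(s)$ be $E(X(s)|\cG_T)$ rounded to the grid of mesh $e^{-T}$. Then $|\tilde X(s)-X(s)|\le Ce^{-cT}$. For a deterministic $x=(x_s)_{s\in\Ga}$ and $n,n'$ in the stage, put
\[
y_n=\Phi_n^\circ(x_{\Ga_n},X(s_n)),\qquad c_{nn'}(x)=Ey_ny_{n'}^*,
\]
\[
h_n=\sum_{T<n'\le T'}\big(E(y_{n'}|\cG_n)-E(y_{n'}|\cG_{n-1})\big).
\]
By Lemma \ref{lem3.1}, both $c_{nn'}$ and the $n'$-th term of $h_n$ are $O(e^{-c|n-n'|})$. Likewise, the partial sums of $y_n$ and of the martingale differences $h_n$ differ by $O(1)$. All these bounds are uniform in $x$. On the event $\{\tilde X_\Ga=x\}\in\cG_T$ we define $B_j=\tau^{-1}\sum_{n\in J_j}h_n$. We will take $m,\tau$ constant and $R\asymp\log T$, and then (b) is immediate.

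\emph{Conditions \textup{(i)} and \textup{(ii)}.} For bounded $\cG_n$-measurable $g$, let $\mathrm{var}_r(g)$ be its distance in $L^\infty$ from $L^\infty(\cG_{n-r,n})$. For a small $\gamma>0$, the norm $\|g\|_{(n)}=\|g\|_\infty+\sup_{r\ge0}e^{\gamma r}\mathrm{var}_r(g)$ defines a Banach algebra $\cB_n$.

If $|n-n'|\le r/2$, then $y_{n'}$ is within $Ce^{-cr}$ of a bounded $\cF_{s_{n-r},\infty}$-measurable variable. By the assumption on $\chi$, the $n'$-th term of $h_n$ then has $\mathrm{var}_r\le Ce^{-cr}$. The other terms add up to $O(e^{-cr})$. Hence $\|h_n\|_{(n)}\le C$.

For $g\in\cB_{n+m}$, approximate $g$ by $\cG_{n-r,n+m}$-measurable variables and use $\chi$, respectively by $\cG_{n+[m/2],n+m}$-measurable variables and use $\phi$. This gives
\[
\|E(g|\cG_n)\|_{(n)}\le e^{-\gamma m}\|g\|_{(n+m)}+C\|g\|_\infty,\qquad \|E(g|\cG_n)-Eg\|_\infty\le Ce^{-cm}\|g\|_{(n+m)} .
\]
Conditioning in two steps of length about $m/2$, we conclude that
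\[
\|E(g|\cG_n)-Eg\|_{(n)}\le Ce^{-cm}\|g\|_{(n+m)}.
\]
Let $\xi_a=\tau^{-1}\sum_{n_{a-1}<n\le n_a}h_n$ and $\cE_ag=E(e^{z_a\cdot\xi_a}g|\cG_{n_{a-1}})-Eg$, and put $\cE_a=0$ for $a>2S$. Choose first $m$ and then $\tau$ so large that $\cE_a:\cB_{n_a}\to\cB_{n_{a-1}}$ has norm at most $1/40$ whenever $|z_a|\le1$.

The variables $v_a=E(\exp\sum_{a\le a'\le2S}z_{a'}\cdot\xi_{a'}|\cG_{n_{a-1}})$ satisfy $v_a=Ev_{a+1}+\cE_av_{a+1}$. Iterating, we get (\ref{5.2}) with $\om_{a,r}=\cE_a\cdots\cE_{a+r-1}1$. So Lemma \ref{lem5.2} gives
\[
\La_j(z,z')=\log Ee^{z\cdot B_j+z'\cdot B_{j+1}}-\log Ee^{z'\cdot B_{j+1}},\qquad|\La_j|\le CS ,
\]
where the expectations are taken with $x$ fixed. For imaginary arguments $|Z_1|\le1$, and $\cG_{n_0}$ contains $\cG_T$ and $\sigma(B_i,\,i\ge j+2)$. Since $S=R\tau^2/m$, (\ref{5.3}) yields (ii), with a constant $A$ independent of $R$ and $x$. As the $h_n$ are martingale differences, $\nabla\La_j(0)=0$ and the Hessian is $\mathrm{diag}(V_j,0)$ with $V_j=EB_jB_j^*$. Thus (i) follows from (iii).

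\emph{Condition \textup{(iii)}.} Let $J$ be the union of the $J_j$ with $j\in I$, $j\le\bn$. The matrix $\tau^2\sum_{j\in I,j\le\bn}V_j$ is the covariance of $\sum_Jh_n$, so it equals $\sum_{n,n'\in J}c_{nn'}(x)+O(|J|^{1/2})$. The functions $c_{nn'}$ are uniformly H\"older continuous, so we may replace $x=\tilde X_\Ga$ by $X_\Ga$ at a cost of $O(1)$. Put $\varsigma_n=\sum_{T<n'\le T'}c_{nn'}(X_\Ga)$. By Lemma \ref{lem3.1} and (\ref{3.2}), $\sum_JE\varsigma_n=|J|\Id+O(1)$. Hence
\[
a_I\le C+|\Sigma_I|,\qquad \Sigma_I=(b|I|)^{-1/2}\sum_{n\in J}(\varsigma_n-E\varsigma_n).
\]

Expand $c_{nn'}(X_\Ga)$ into martingale differences with respect to $\cF_{-\infty,t}$, $t\ge0$. The difference at time $t$ is $O(e^{-c|n-n'|})$. By Lemma \ref{lem3.1} it is also $O(\exp(-c\,\mathrm{dist}(t,\Ga_n\cup\Ga_{n'})))$. Take the geometric mean and recall that each time lies in boundedly many $\Ga_n$. It follows that the differences of $\varsigma_n$ are bounded by numbers $\varkappa_{n,t}$ whose row and column sums are bounded. Schur's test and the Azuma--Hoeffding inequality now give, for each matrix entry and all real $\alpha_n$,
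\[
E\exp\sum_n\alpha_n(\varsigma_n-E\varsigma_n)\le\exp\Big(C\sum_n\alpha_n^2\Big).
\]
For $I\subset\tilde I$ the coefficient vectors of $\Sigma_I$ and $\Sigma_{\tilde I}$ have inner product at most $(|I|/|\tilde I|)^{1/2}$. Therefore, again entrywise, $E\exp\sum_{I\ni j}t_I\Sigma_I\le\exp(C\sum t_I^2)$. Integrating in $(t_I)$ against a Gaussian law of small variance, we get $E\exp(c\sum_{I\ni j}|\Sigma_I|^2)\le2^{\log_2\bn+2}$.

Thus $\max_j\sum_{I\ni j}a_I^2\le C\log T$ with probability at least $1-1/T$, where $C$ does not depend on $R$. It remains to choose $S$ so that $R$ is about a sufficiently large multiple of $\log T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop5.1} in Case II]
We take $A=1$. Fix $\ve>0$ with $8\ve<1/(\la p)$ and $T^{11\ve}N^{2/p}\le N$ for large $\nu$, and put
\[
M=N^{1/p},\qquad m=[T^\ve],\qquad\tau=T^{5\ve}M .
\]
Choose $S$ so that $R=Sm/\tau^2$ lies in $[C_0\log T,2C_0\log T]$, where $C_0=\max(3/c_*,1)$. Since $M\asymp T^{1/p-1/(\la p)}$, the sequence $T^{8\ve}M$ is admissible.

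We call a quantity \emph{negligible} if it can be made $O(T^{-Q})$ for any prescribed $Q$. This is achieved by choosing first the constants $Q_1,K_1$ below and then $A_0$ large enough. Only finitely many such choices occur, and they depend only on the parameters listed in Theorem \ref{thm2.3}.

\emph{Truncation.} Let $\tilde X(s)$ be $X_{[m/4]}(s)$, projected onto the ball of radius $M^{1/\iota}$ and rounded towards $0$ to the grid of mesh $T^{-Q_1}$. It takes at most $T^C$ values. So the joint law of boundedly many $\tilde X(s)$ factorizes across any gap of length $m$, up to a total variation error $T^C\alpha([m/2])$, which is negligible. For deterministic $x$ put
\[
\tilde y_n=\Phi_n(x_{\Ga_n},\tilde X(s_n))-E\Phi_n(x_{\Ga_n},\tilde X(s_n)),\qquad y_n=\tilde y_n^\circ,\qquad c_{nn'}(x)=Ey_ny_{n'}^* .
\]
Let $\tilde Y_n$ be $\tilde y_n$ evaluated at the $\cG_T$-measurable point $x=\tilde X_\Ga$, and define $B_j=\tau^{-1}\sum_{J_j}\tilde Y_n^\circ$. We have $|\tilde Y_n|\le CM$ and $\|\tilde Y_n\|_p\le C$. The subtracted expectation is $O(M^{1-p})$, because $\int\Phi_nd\mu=0$. Hence, up to a term negligible in $L^p$,
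\begin{equation}\label{5.4}
|Y_n-\tilde Y_n|\le CM^{1-p}+C\sum_{s\in\Ga_n\cup\{s_n\}}|X(s)|^\iota\,\bbI_{\{|X(s)|^\iota>M\}} .
\end{equation}

We claim that $\sum_{T<n\le T'}|Y_n-\tilde Y_n|$ is admissible. Since $NM^{1-p}=M$, it suffices to consider $\mathcal L=\sum_s|X(s)|^\iota\bbI_{\{|X(s)|^\iota>M\}}$, where $s$ runs over the $O(N)$ times involved in the stage. Under Assumption \ref{ass2}(a), $P\{\mathcal L>M\}\le CM^{p-p'}$, which is summable in $\nu$.

Under Assumption \ref{ass2}(b), $\sum_\nu NP\{|X(0)|^{\iota p}>T\}<\infty$. So we may replace the terms of $\mathcal L$ by $\eta_s=|X(s)|^\iota\bbI_{\{M<|X(s)|^\iota\le T^{1/p}\}}$. We use the Rosenthal inequality of \cite[Theorem 1.1]{Sh}. For $q\ge2$ and $n$ variables $\eta_s$ whose $\rho$-mixing coefficients decay polynomially, it states that
\[
E\Big|\sum(\eta_s-E\eta_s)\Big|^q\le C\big(n^{q/2}\max\|\eta_s\|_2^q+n\max\|\eta_s\|_q^q\big).
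\]
Here $NE\eta_s\le CM$ and $NE\eta_s^2\le CM^2$. With $q=3p$ we get
\[
T^{-3}E\Big(\sum\eta_s\Big)^{3p}\le C(N/T)^3+CNT^{-3}E|X(0)|^{3\iota p}\bbI_{\{|X(0)|^{\iota p}\le T\}} .
\]
The right side is summable in $\nu$ because $\gamma_{\iota p}<\infty$. This proves the claim.

\emph{A moment bound.} Consider $n_*\le T^2$ variables $\eta$, each a function of boundedly many $\tilde X(s)$, with $|\eta|\le H$, $1\le H\le T^2$ and $E\eta^2\le\sigma^2$. Call two of them adjacent if they involve times at distance less than $m$, and suppose that each is adjacent to at most $\Delta\ge1$ others. Then for each fixed integer $q$
\begin{equation}\label{5.5}
\Big\|\sum(\eta-E\eta)\Big\|_{2q}\le C\Delta(\sigma\sqrt{n_*}+H).
\end{equation}
Indeed, expand the $2q$-th power. Up to a negligible error, the expectation of each product factorizes over its connected components. Components of size one give $0$. Those of size $r\ge2$ contribute in total at most $Cn_*\Delta^{r-1}\sigma^2H^{r-2}\le C(\Delta(\sigma\sqrt{n_*}+H))^r$.

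We use (\ref{5.5}) with $q$ large, Chebyshev's inequality and a union bound over intervals. For the $\tilde Y_n$ we have $\Delta,H,\sigma\le Cm,CM,C$, and the means are negligible. So, outside an event of probability $T^{-2}$, all their sums over intervals of length at most $2b$ are $O(T^\ve m\sqrt b)=O(T^{8\ve}M)$. Together with the claim above this proves (b).

Next, let $J$ be an interval formed by blocks, and let $\mathcal P(J)$ be the set of ordered pairs $(n,n')$ which lie in equal or neighbouring pieces and have $\max(n,n')\in J$. For the $c_{nn'}(\tilde X_\Ga)$ we have $n_*\le Cm|J|$, $\Delta\le Cm^2$ and $H,\sigma^2\le CM^2$. Since $|J|\ge M^2$, the centered sums over $\mathcal P(J)$, and over its diagonal, are $O(T^{4\ve}M|J|^{1/2})$ for all $J$, outside an event of probability $T^{-2}$.

By (\ref{5.4}), $\|Y_n-\tilde Y_n\|_{p/(p-1)}\le CM^{2-p}$. Hence $Ec_{nn'}(\tilde X_\Ga)=EY_n^\circ(Y_{n'}^\circ)^*+O(M^{2-p})$. Also $m|J|M^{2-p}\le mM|J|^{1/2}$, because $M^{p-1}\ge N^{1/2}$. By Lemma \ref{lem3.2}, outside the same event,
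\begin{equation}\label{5.6}
\Big|\sum_{\mathcal P(J)}c_{nn'}-|J|\Id\Big|\le CT^{-\ve}\tau|J|^{1/2},\qquad\sum_{n\in J}\mathrm{tr}\,c_{nn}\le C|J| .
\end{equation}

\emph{Conditions \textup{(i)} and \textup{(iii)}.} Fix $x$, and put $\xi_a=\tau^{-1}\sum_{n_{a-1}<n\le n_a}y_n$ and $u_a=e^{z_a\cdot\xi_a}-1$, with $u_a=0$ for $a>2S$. In the ball $|(z,z')|\le T^{2\ve}$ we have $|u_a|\le CT^{-2\ve}$. Apply Lemma \ref{lem5.2} in this ball, with $\om_{a,r}=u_a\cdots u_{a+r-1}$ for $r\le K_1$ and $\om_{a,r}=0$ for $r>K_1$. Call the resulting function $\La_j$.

Since $E\xi_a=0$, we have $\sum_r2^r|w_{a,r}|\le CT^{4\ve}(E|\xi_a|^2+E|\xi_{a+1}|^2)$. If $x$ satisfies (\ref{5.6}), then $\sum_aE|\xi_a|^2\le CmR$, and so $|\La_j|\le CT^{4\ve}mR$ in this ball. By Cauchy's estimates, the Taylor terms of order at least three add up to $O(T^{-\ve}R)$ in the unit ball. Up to such terms,
\[
\log\la_a=\tfrac12E(z_a\cdot\xi_a)^2+E(z_a\cdot\xi_a)(z_{a+1}\cdot\xi_{a+1}).
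\]
Hence $\nabla\La_j(0)=0$ and $V_j=\tau^{-2}\sum_{\mathcal P(J_j)}c_{nn'}$, and the Hessian of $\La_j$ is $\mathrm{diag}(V_j,0)+O(1)$. Now (\ref{5.6}) gives $a_I\le CT^{-\ve}$, and (i) and (iii) follow. Clearly $\bn$ and $|B_j|$ are at most $T^3\le e^{c_*R}$.

\emph{Condition \textup{(ii)}.} Let $(z,z')$ be an imaginary point of the unit ball. From (\ref{5.2}),
\[
(1+u_a)v_{a+1}-v_a=v_{a+1}-Z_{a+1}+u_a\cdots u_{a+K_1}Z_{a+K_1+2}.
\]
Multiplying by $\prod_{a'<a}(1+u_{a'})$ and summing over $a$, we obtain
\begin{equation}\label{5.7}
\prod_{a\le2S}(1+u_a)-v_1=\sum_{a\le2S}\prod_{a'<a}(1+u_{a'})\big(v_{a+1}-Z_{a+1}+u_a\cdots u_{a+K_1}Z_{a+K_1+2}\big).
\end{equation}
The product over $a'<a$ has modulus one and is measurable with respect to $\cA_a=\cF_{-\infty,s_{n_{a-1}}+[m/4]}$. The variable $v_{a+1}$ has mean $Z_{a+1}$, and is measurable with respect to times at least $m/2$ later. Take expectations with $x$ fixed in (\ref{5.7}), and in its analogues starting from any piece $a$. We get $|Z_a|\le1+o(1)\max_{a'>a}|Z_{a'}|$. By backward induction, $|Z_a|\le2$ for all $a$ and all $x$.

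Now substitute $x=\tilde X_\Ga$, so that the $Z_a$ and $w_{a,r}$ become $\cG_T$-measurable. We claim that $\|E(\om_{a+1,r}|\cA_a)-w_{a+1,r}\|_1$ is negligible. Expand each factor $u$ by Taylor's formula to order $K_1$, with remainder $O(T^{-\ve K_1})$. This leaves at most $T^C$ monomials in the $y_n$, of degree at most $K_1^2$. Each monomial involves boundedly many coordinates of $x$, which take at most $T^C$ values. Applying the definition of $\alpha$ to each value gives the bound $T^C\alpha([m/2])$, and the claim follows.

Therefore the conditional expectation of (\ref{5.7}) given $\cA_1$ is negligible in $L^1$, and the same holds at the point $(0,z')$. Since $|Z_1|\le2$, $|e^{\La_j}|\le e^R\le T^{2C_0}$ on the event (\ref{5.6}), and $S\ge T^\ve$, we deduce from (\ref{5.3}) that
\[
E\big(e^{z\cdot B_j+z'\cdot B_{j+1}}-e^{\La_j(z,z')}e^{z'\cdot B_{j+1}}\,\big|\,\cA_1\big)
\]
is negligible in $L^1$ on that event, uniformly in $j,z,z'$. The $\sigma$-algebra $\cA_1$ contains $\cG_T$ and $\sigma(B_i,\,i\ge j+2)$, and $e^{-R}\ge T^{-2C_0}$. Integrating over $(z,z')$ and using Markov's inequality, we obtain (ii) for all $j$, outside a further event of probability $T^{-2}$.
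\end{proof}

\section{Completing the proof via drift correction}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
\emph{Degenerate coordinates.} For a coordinate on which $D$ vanishes, (\ref{3.2}) and (\ref{3.3}) show that the corresponding coordinate of $\cM_t$ is bounded in $L^2$. It therefore converges almost surely. In Case I, (\ref{3.3}) then shows that this coordinate of $\Psi$ is a.s.\ bounded.

In Case II a stage contains $O(N^{1-2/p})$ endpoints of blocks, among which we count $T$. By (\ref{3.3}), the probability that $|\Psi-\cM|>N^{1/p}$ at one of them is $O(N^{1-2/p-u/p})=O(N^{-1/p})$. This is summable by (\ref{5.1}). With Proposition \ref{prop5.1}(b), it follows that this coordinate of $\Psi(t)$ is $o(t^{1/p})$ a.s. Along the way we have seen that $\Psi(T_\nu)-\cM_{T_\nu}$ is admissible in both cases.

\emph{One stage.} Adjoin to $\Omega$ two independent uniform variables for each stage. Let $\mathcal K_\nu$ be generated by $\cG_{T_\nu}$ and the auxiliary variables of the stages before the $\nu$-th. Couple the conditional law of $(B_j)$ given $\cG_T$ with the $d$-dimensional Wiener measure on $[0,N]$, so as to minimize the expectation of
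\[
\min\Big(1,\Big(\max_{j\le\bn}\Big|\sum_{i\le j}\big(B_i-\tau^{-1}W(J_i-T)\big)\Big|-C_*R\Big)^+\Big).
\]
Here $W(J)$ denotes the increment over $J$. For a continuous cost which is bounded below, an optimal coupling on Polish spaces can be chosen as a measurable function of the marginals \cite[Corollary 5.22]{Vi}. So the first auxiliary variable realizes this coupling as a $\mathcal K_{\nu+1}$-measurable path $W^\nu$. Its conditional law given $\mathcal K_\nu$ is the Wiener measure.

By Proposition \ref{prop5.1}(a) and Theorem \ref{thm4.1}, the above maximum exceeds $C_*R+1$ with probability $O(1/T)$. The oscillation of $W^\nu$ over intervals of length $2b$ is a.s.\ $O(\sqrt{b\log T})=O(\tau R)$. Proposition \ref{prop5.1}(b) and the Borel--Cantelli lemma now show that
\begin{equation}\label{6.1}
\max_{0\le t\le N_\nu}|\Psi^\circ(T_\nu+t)-\Psi^\circ(T_\nu)-W^\nu(t)|\quad\text{is admissible.}
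\end{equation}

\emph{Joining the stages.} If we simply concatenated the paths $W^\nu$, the errors (\ref{6.1}) would add up. To prevent this, let
\[
\Delta_\nu=\cM^\circ_{T_{\nu+1}}-\cM^\circ_{T_\nu}-W^\nu(N_\nu)
\]
if this vector has norm at most $T_\nu^{1/p}$, and $\Delta_\nu=0$ otherwise. By (\ref{6.1}), $\Delta_\nu$ is admissible, and a.s.\ the first alternative holds for all large $\nu$.

Since $\Delta_{\nu-1}$ is $\mathcal K_\nu$-measurable, the conditional law of $W^\nu(t)+t\Delta_{\nu-1}/N_\nu$ given $\mathcal K_\nu$ is a shift of the Wiener measure. By the Cameron--Martin formula, it is within $T_\nu^{1/p}N_\nu^{-1/2}=O(\nu^{-3/2})$ of the Wiener measure in total variation, where we used (\ref{5.1}). With the second auxiliary variable we construct a maximal coupling. It gives a $\mathcal K_{\nu+1}$-measurable Brownian path $\bar W^\nu$, independent of $\mathcal K_\nu$, such that a.s.\ for all large $\nu$
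\[
\bar W^\nu(t)=W^\nu(t)+t\Delta_{\nu-1}/N_\nu,\qquad0\le t\le N_\nu .
\]

The paths $\bar W^\nu$ are independent. Concatenating them, with independent Brownian paths on the first few stages, we obtain a standard Brownian motion $W$. For large $\nu$,
\[
W(T_{\nu+1})-W(T_\nu)=\cM^\circ_{T_{\nu+1}}-\cM^\circ_{T_\nu}-\Delta_\nu+\Delta_{\nu-1}.
\]
Hence $\cM^\circ_{T_\nu}-W(T_\nu)-\Delta_{\nu-1}$ is eventually constant. Together with (\ref{6.1}), this shows that $\max_{T_\nu\le t\le T_{\nu+1}}|\Psi^\circ(t)-W(t)|$ is admissible.

Undoing the linear change of coordinates, we obtain the required approximation of $\Psi$ by a Brownian motion with covariance $D$. We carry out this construction for the first $k$ components and for each $i>k$, each time with new auxiliary variables. This proves Theorem \ref{thm2.3}, and Corollary \ref{cor2.4} follows by summing over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.5}]
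For a large integer $m$ and $1\le j\le m$ put
\[
J_j=(m^2+(j-1)m,\ m^2+jm],\qquad J_j'=(q_2(m^2+(j-1)m),\ q_2(m^2+jm)].
\]
Then $|J'_j|\asymp m^{3/2}$, and all these intervals are disjoint and lie below $Cm^{5/2}$. For a path $f$ let $\mathcal S(f)=\sum_jf(J_j)f(J'_j)$, where $f(J)$ is the increment over $J$.

The $j$-th term of $\mathcal S(\Xi)$ depends only on the signs indexed by $J_j\cup J_j'\cup q_2(J'_j)$, so the terms are independent. Each has variance $O(m^{5/2})$, and has mean $m$ because $q_2(J_j)\subset J'_j$. Thus $m^{-2}\mathcal S(\Xi)\to1$ in probability. For a Brownian motion the terms are independent and centered, with variance $O(m^{5/2})$, so $m^{-2}\mathcal S(W)\to0$ in probability.

Suppose that $\Xi(t)-W(t)=O(t^{1/11})$ a.s. Then
\[
|\mathcal S(\Xi)-\mathcal S(W)|=O(m^{5/22})\sum_j\big(|\Xi(J'_j)|+|W(J_j)|\big).
\]
In probability the right side is $O(m^{5/22+7/4})=o(m^2)$, a contradiction.
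\end{proof}

\begin{thebibliography}{CDKM}

\bibitem[Ba]{Ba} P. B\'artfai, \emph{Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation}, Studia Sci. Math. Hungar. 1 (1966), 161--168.

\bibitem[BLW]{BLW} I. Berkes, W. Liu and W.B. Wu, \emph{Koml\'os--Major--Tusn\'ady approximation under dependence}, Ann. Probab. 42 (2014), 794--817.

\bibitem[Bo]{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[Bra]{Bra} R.C. Bradley, \emph{Introduction to Strong Mixing Conditions}, Kendrick Press, 2007.

\bibitem[Ch]{Ch} S. Chatterjee, \emph{A new approach to strong embeddings}, arXiv:0711.0501.

\bibitem[CDKM]{CDKM} C. Cuny, J. Dedecker, A. Korepanov and F. Merlev\`ede, \emph{Rates in almost sure invariance principle for quickly mixing dynamical systems}, arXiv:1811.09094.

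\bibitem[CDM]{CDM} C. Cuny, J. Dedecker and F. Merlev\`ede, \emph{Strong approximations for a class of dependent random variables with semi exponential tails}, arXiv:2305.13001.

\bibitem[DMR]{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, \emph{Deviation inequalities for dependent sequences with applications to strong approximations}, arXiv:2307.02255.

\bibitem[Ei]{Ei} U. Einmahl, \emph{Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case}, J. Multivariate Anal. 28 (1989), 20--68.

\bibitem[Go]{Go} S. Gou\"ezel, \emph{Almost sure invariance principle for dynamical systems by spectral methods}, Ann. Probab. 38 (2010), 1639--1671.

\bibitem[Ha]{Ha} Y. Hafouta, \emph{An almost sure invariance principle for some classes of non-stationary mixing sequences}, arXiv:2005.02915.

\bibitem[HL]{HL} Y. Hafouta and J. Lepp\"anen, \emph{Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences}, arXiv:2610.30352.

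\bibitem[He]{He} L. Heinrich, \emph{A method for the derivation of limit theorems for sums of $m$-dependent random variables}, Z. Wahrsch. Verw. Gebiete 60 (1982), 501--515.

\bibitem[Ki1]{Ki1} Yu. Kifer, \emph{A strong invariance principle for nonconventional sums}, arXiv:1012.2798.

\bibitem[Ki2]{Ki2} Yu. Kifer, \emph{Strong approximations for nonconventional sums with applications to law of iterated logarithm and almost sure central limit theorem}, arXiv:1209.1792.

\bibitem[KV]{KV} Yu. Kifer and S.R.S. Varadhan, \emph{Nonconventional limit theorems in discrete and continuous time via martingales}, Ann. Probab. 42 (2014), 649--688.

\bibitem[KMT]{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131, and 34 (1976), 33--58.

\bibitem[MR1]{MR1} F. Merlev\`ede and E. Rio, \emph{Strong approximation of partial sums under dependence conditions with application to dynamical systems}, arXiv:1103.3241.

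\bibitem[MR2]{MR2} F. Merlev\`ede and E. Rio, \emph{Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. 20 (2015), no. 14.

\bibitem[Sh]{Sh} Q.-M. Shao, \emph{Maximal inequalities for partial sums of $\rho$-mixing sequences}, Ann. Probab. 23 (1995), 948--965.

\bibitem[Vi]{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem[Za]{Za} A.Yu. Zaitsev, \emph{Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments}, ESAIM Probab. Stat. 2 (1998), 41--108.

\end{thebibliography}
\end{document}
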